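\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf Large Deviations for Character Ratios and the Return Probability of Random Transpositions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Large Deviations for Character Ratios}
\end{center}

\medskip

{\bf Abstract}: We determine, up to a factor $1+o(1)$, the tail of the character ratio of a random representation of the symmetric group on transpositions, from the mean up to any fixed fraction of the largest value. A formula of Cram\'er type holds up to $(9/32)^{1/6}n^{1/3}(\log n)^{2/3}$ standard deviations, where one long row suddenly appears in the partition. We also find the return probability of the random transposition walk up to a factor $1+o(1)$ at all times. It has a phase transition at time $(0.3083\ldots)\,n^{2/3}(\log n)^{4/3}$, which answers a question of Chapuy, Louf and Walsh. The tail asymptotics are extended to Jack measure.

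\section{Introduction}

Let $\chi^\lambda$ be the irreducible character of $S_n$ indexed by a partition $\lambda$ of $n$, and let $\dim(\lambda)$ be its degree. Plancherel measure $\pp_n$ gives $\lambda$ the mass $\dim(\lambda)^2/n!$. The box in row $i$ and column $j$ of $\lambda$ has content $c(\square)=j-i$, and a formula of Frobenius states that
\[ S(\lambda):=\sum_{\square\in\lambda}c(\square)=\binom n2\frac{\chi^\lambda(12)}{\dim(\lambda)}. \]
Under $\pp_n$ this has mean $0$ and variance $\sigma_n^2=\binom n2$. We write $T_n=S/\sigma_n$, so that $|T_n|\le\sigma_n$.

The law of $S/\binom n2$ is the empirical distribution of the eigenvalues of the walk on $S_n$ which multiplies by a uniformly chosen transposition at each step \cite{DS}. Consequently $M_{n,r}=\ee_n(S^r)$ counts the ways of writing the identity as a product of $r$ transpositions, and $\binom n2^{-r}M_{n,r}$ is the probability that the walk is at its starting point at time $r$. The numbers $M_{n,r}/n!$ are the Hurwitz numbers of possibly disconnected, simply branched covers of the sphere.

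Much is known about the center of this law. Kerov \cite{K1} showed that $T_n$ is asymptotically standard normal (see also \cite{Ho}, \cite{IO}). Fulman \cite{F1} gave the first error term. The bound $Cn^{-1/2}$ in Kolmogorov distance was obtained by Shao and Su \cite{SS}, and by Fulman \cite{F2} through an induction along Kerov's growth process. Chen, Rai\v{c} and Th\`anh \cite{CRT} proved non-uniform bounds, decaying like any power of the deviation. These estimates have additive errors. They do not identify small tail probabilities, which are what govern the walk when $r$ grows with $n$. Precise deviations for random characters appear in \cite{FMN}, for central measures other than Plancherel measure.

The return probability is understood near and after time $n\log n$, thanks to Diaconis and Shahshahani \cite{DS}; see \cite{LT} for recent consequences for Hurwitz numbers. For shorter times the closest work is that of Chapuy, Louf and Walsh \cite{CLW}. For $r$ proportional to $n$ they found $M_{n,r}$ up to a factor $e^{o(n)}$. They also showed that under the Plancherel--Hurwitz measure, which is proportional to $\pp_n(\lambda)\max(S(\lambda),0)^r$, the first row has length about $2r/\log n$. They asked what happens for $r=o(n)$, and suggested on heuristic grounds that the first row might take over when $r$ is of order $\sqrt n$.

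The aim of this paper is to find both the tails and the moments with relative error $o(1)$. Fix $\eps>0$, let $\Phi$ be the standard normal distribution function, and put
\[ x_c=(9/32)^{1/6}\,n^{1/3}(\log n)^{2/3}. \]
Theorem \ref{tail} gives an explicit equivalent for $\pp_n(T_n\ge x)$, uniformly for $0\le x\le(1-\eps)\sigma_n$. For $x\le(1-\eps)x_c$ it reads
\begin{equation}\label{cramer}
\pp_n(T_n\ge x)\sim(1-\Phi(x))\exp\Big(\frac{x^4}{6n}-\frac{x^6}{18n^2}\Big).
\end{equation}
In particular the normal approximation has small relative error for $x=o(n^{1/4})$, and no further. For $x\ge(1+\eps)x_c$ the partition has exactly one long row and a different formula takes over. When $x/x_c\to\infty$ and $x\le\sigma_n$,
\begin{equation}\label{far}
-\log\pp_n(T_n\ge x)\sim 2^{1/4}\sqrt{nx}\,\log x .
\end{equation}

Theorem \ref{moment} gives an equivalent for $M_{n,r}$, uniformly over all even $r$. Let $\rho=0.0595\ldots$ be the root in $(0,1)$ of $\rho=e^{-3(1-\rho)}$, and put
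\[ r_c=\big(648\rho(1-\rho)^2\big)^{-1/3}n^{2/3}(\log n)^{4/3}. \]
For even $r\le(1-\eps)r_c$, the return probability is asymptotic to
\begin{equation}\label{ret}
(r-1)!!\binom n2^{-r/2}\exp\Big(\frac{r^2}{6n}+\frac{r^3}{18n^2}\Big).
\end{equation}
Thus $\sqrt n$ is the time at which the moments stop being Gaussian, but the long row appears only at time $r_c$. There it jumps from length $O(\sqrt n)$ to length more than $n^{2/3}$.

As in \cite{F2}, we view $S$ as a martingale along the growth process. We correct its exponential by conditional cumulants and stop it when the diagram leaves a square of side $O(\sqrt n)$. Long rows are then removed one at a time with the hook length formula. The separation of the first row is also the basic device of \cite{DS} and \cite{CLW}. The polynomiality argument for the cumulants is in the spirit of Olshanski \cite{Ol}, and degree bounds for cumulants of characters go back to \'Sniady \cite{Sn}. The competition between a Gaussian regime and one big jump parallels Nagaev's theorem \cite{Na} for independent summands with stretched exponential tails. Here, however, every martingale increment is at most $n$, and the jump is assembled from many of them.

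The paper is organized as follows. Section \ref{plancherel} describes the partitions responsible for a deviation of any size and proves the tail formula. Section \ref{walk} treats the return probability and the Plancherel--Hurwitz measure. Section \ref{jack} supplies the lemmas which carry the tail formula over to Jack measure.

\section{Large deviations for Plancherel measure}\label{plancherel}

Throughout, $n\to\infty$ and $\ell=\log n$. All estimates are uniform in the other parameters over the stated ranges. The letters $C,\delta$ denote positive constants, which may depend on $\eps$. Fix a large constant $A$ (here $A=e^{10}$ will do) and set
\[ K=\lceil A\sqrt n\rceil,\qquad L_0=\lceil n^{2/3}\ell^{1/4}\rceil,\qquad t_*=n^{4/3}\ell . \]
Let $\bb$ be the set of partitions, of any size, with at most $K$ rows and at most $K$ columns.

Kerov's growth process starts from $\lambda(0)=\emptyset$ and adds one box at each step. It passes from $\lambda$ to $\nu$ with probability $\dim(\nu)/(|\nu|\dim(\lambda))$, and $\lambda(j)$ has law $\pp_j$. Let $X$ be the content of the box added to $\lambda$. Kerov's formula for the law of $X$, written in terms of contents, is the following.

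\begin{lemma}\label{kerov} {\rm (\cite{K2})} As power series in $z^{-1}$,
\[ \sum_{i\ge0}\ee(X^i|\lambda)z^{-i}=\prod_{\square\in\lambda}\Big(1-\frac1{(z-c(\square))^2}\Big)^{-1}. \]
\end{lemma}

Let $p_i=\sum_{\square\in\lambda}c(\square)^i$, so that $p_0=|\lambda|$ and $p_1=S$. Give $p_i$ the weight $i+2$. Taking logarithms in Lemma \ref{kerov} shows that $\ee(X^i|\lambda)$ is a polynomial of weight at most $i$ in $p_0,p_1,\dots$. Also $\ee(X|\lambda)=0$ and $\ee(X^2|\lambda)=p_0$.

Let $Q_q(k,\lambda)$ be the $q$th cumulant of the value of $S$ after $k$ further steps from $\lambda$. Give $k$ the weight $2$.

\begin{lemma}\label{cumul} $Q_q$ is a polynomial in $k,p_0,p_1,\dots$ of weight at most $q+2$. It is divisible by $k$ if $q\ge2$. Moreover $Q_1=p_1$ and $Q_2=kp_0+\binom k2$.
\end{lemma}

\begin{proof}
The formulas for $Q_1,Q_2$ follow from the first two conditional moments of $X$. For a polynomial $f$, let $\Delta f$ be its increment when each $p_i$ is replaced by $p_i+X^i$, and let $Uf=\ee(\Delta f|\lambda)$. If $X$ has weight $1$, then $\Delta$ and $U$ lower weights by at least $2$. Conditioning on the first step gives the identity of formal series
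\begin{equation}\label{step}
\sum_q\frac{z^q}{q!}\big(Q_q(k+1,\lambda)-Q_q(k,\lambda)\big)=\log\ee\Big(\exp\sum_q\frac{z^q}{q!}\Delta Q_q(k,\lambda)\,\Big|\,\lambda\Big).
\end{equation}
Hence $Q_q(k+1)=(1+U)Q_q(k)+R_q(k)$, where $R_q$ is built from conditional expectations of products of the $\Delta Q_s$ with $s<q$. In each term the indices $s$ add up to $q$, so by induction $R_q$ has weight at most $q$. For $q\ge2$ one has $Q_q(0)=0$, and therefore
\[ Q_q(k)=\sum_{h\ge0}\sum_{j=0}^{k-1}\binom{k-1-j}{h}U^hR_q(j). \]
The coefficient of $j^e$ in $U^hR_q(j)$ has weight at most $q-2h-2e$. The sum $\sum_{j<k}\binom{k-1-j}hj^e$ is a polynomial in $k$ of degree $h+e+1$ which vanishes at $0$. The lemma follows.
\end{proof}

In particular the $q$th cumulant $\kappa_q(m)=Q_q(m,\emptyset)$ of $S$ under $\pp_m$ is a polynomial in $m$ of degree at most $1+q/2$. Odd cumulants vanish, since transposing $\lambda$ changes the sign of $S$. For $m=0,1,2,3,4$ the values of $\kappa_4$ are $0,0,-2,0,12$, and those of $\kappa_6$ are $0,0,16,-162,-384$. So
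\[ \kappa_4(m)=m(m-1)(m-3),\qquad \kappa_6(m)=m(m-1)(15m^2-110m+168). \]
Define
\[ \Lambda_m(z)=\sum_{q\le30}\kappa_q(m)\frac{z^q}{q!},\qquad F_m(z)=\frac{\sigma_m^2z^2}2+\frac{m^3z^4}{24}+\frac{m^4z^6}{48}. \]
For $m\le n$ and $|z|\le n^{-3/5}$, the degree bound gives
\begin{equation}\label{lam}
\Lambda_m''(z)=\sigma_m^2+o(n^2),\quad \Lambda_m'''(z)=O(n^{5/2}),\quad \Lambda_m(z)-\Lambda_{m-1}(z)=o(1).
\end{equation}
It also gives
\begin{equation}\label{lamF}
\Lambda_m(z)=F_m(z)+o(1)\qquad\text{for } |z|\le n^{-2/3}\ell^4 .
\end{equation}

Lemma \ref{row} describes the effect of removing the first row. We write $\lambda=(L,\mu)$ if $\lambda_1=L$ and the other rows form $\mu$. Put
\[ w_n(L)=\frac{n!}{(n-L)!\,L!^2},\qquad B_L=\binom L2-(n-L). \]

\begin{lemma}\label{row} Let $\lambda=(L,\mu)$ be a partition of $n$, and let $m=n-L$.
\begin{enumerate}
\item $S(\lambda)=B_L+S(\mu)$ and $\pp_n(\lambda)=w_n(L)\pp_m(\mu)\Pi_L(\mu)$, where
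\[ \Pi_L(\mu)=\prod_{\square\in\mu}\Big(1-\frac1{L+1-c(\square)}\Big)^2\le1 . \]
\item $(n/(eL^2))^L\le w_n(L)\le(e^2n/L^2)^L$.
\item If $L\ge L_0$ and $\mu\in\bb$, then $\Pi_L(\mu)\ge e^{-Cn/L}$ and
\[ \Pi_L(\mu)\sim\exp\big(-2m/L-2S(\mu)/L^2\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Moving $\mu$ down one row lowers each content by $1$. The $j$th box of the first row has hook length $L-j+1+\mu_j'$. The product of $(L+1-c)/(L-c)$ over the contents $c$ in column $j$ of $\mu$ telescopes to $(L-j+1+\mu'_j)/(L-j+1)$. So part 1 follows from the hook length formula. Part 2 follows from $(n/e)^L\le n!/m!\le n^L$ and $(L/e)^L\le L!\le L^L$. In part 3 each box contributes $-2/L-2c/L^2+O(K^2/L^3)$ to $\log\Pi_L$, and $nK^2/L_0^3\to0$.
\end{proof}

Parts 1 and 2 hold for partitions of any size. By transposition they also apply to the removal of the first column.

The next lemma is the main estimate. The restriction to $\bb$ cannot be dropped: for $z=n^{-2/3}$, the partition with a single row already contributes far more than $e^{\Lambda_n(z)}$.

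\begin{lemma}\label{laplace} Let $m\le n$, $|z|\le n^{-3/5}$ and $\beta=\operatorname{Re}z$. Suppose that $z$ is real or that $m\ge\eps n$. Then
\[ \ee_m(e^{zS};\bb)=e^{\Lambda_m(z)}+O(n^{-2})e^{\Lambda_m(\beta)}. \]
\end{lemma}

\begin{proof}
Let $Q(z;k,\lambda)=\sum_{q\le30}z^qQ_q(k,\lambda)/q!$. For $0\le j\le m$ put
\[ N_j(z)=e^{Q(z;m-j,\lambda(j))},\qquad Y_j(z)=\ee(N_j(z);\lambda(j)\in\bb). \]
Then $Y_0=e^{\Lambda_m(z)}$, and $Y_m$ is the quantity to be estimated. Only partitions of size at most $n$ which fit in a square of side $K+1$ will occur. On these, a polynomial of weight $v$ is $O(K^v)$.

First, $|N_j(z)|\le N_j(\beta)$ on such partitions. Indeed, let $k=m-j$ and $z=\beta+i\tau$ with $\tau\ne0$. Lemma \ref{cumul} gives $Q_2\ge k(m-1)/2$, and $Q_q=O(kK^q)$ for $q\ge3$. Hence
\[ \operatorname{Re}Q(z)-Q(\beta)\le-\tau^2k(m-1)/4+O(\tau^2k|z|K^3)\le0, \]
because $|z|K^3=O(n^{9/10})$.

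Next let $\lambda(j)\in\bb$. Since $\Delta Q_q=O(K^q)$, the function $\log\ee(e^{\Delta Q(z)}|\lambda(j))$ is analytic and bounded for $|z|\le\delta/K$. Its Taylor polynomial of degree $30$ is given by \eqref{step}. Cauchy's estimates and $|z|K=O(n^{-1/10})$ show that
\[ \ee(N_{j+1}(z)|\lambda(j))=N_j(z)\big(1+O(n^{-3})\big). \]
A diagram which has left $\bb$ never returns, so
\begin{equation}\label{Y}
Y_{j+1}(z)=Y_j(z)+O(n^{-3})Y_j(\beta)-\ee\big(N_{j+1}(z);\lambda(j)\in\bb,\ \lambda(j+1)\notin\bb\big).
\end{equation}
Taking $z=\beta$ and dropping the last term gives $Y_j(\beta)\le2e^{\Lambda_m(\beta)}$ for all $j$.

It remains to bound the last term of \eqref{Y}. On that event $\lambda=\lambda(j+1)$ is obtained by attaching a first row or first column of length $K+1$ to some $\mu\in\bb$. Then $p_i(\lambda)-p_i(\mu)=O(K^{i+1})$ for each $i$, and so
\[ Q(\beta;m-|\lambda|,\lambda)-Q(\beta;m-|\mu|,\mu)=O(|\beta|K^2)=o(K). \]
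By Lemma \ref{row} the term has absolute value at most
\[ 2(e^2/A^2)^Ke^{o(K)}Y_{j-K}(\beta)\le e^{-K}e^{\Lambda_m(\beta)}. \]
Summing \eqref{Y} over $j$ finishes the proof.
\end{proof}

Lemma \ref{outside} shows that partitions outside $\bb$ are negligible, as long as their rows are too short to profit from the exponential weight. Let
\[ b(L,m)=\frac{3\log(L^2/m)}{2L}. \]
For $L\ge K$ and $m\le n$ this is decreasing in both variables.

\begin{lemma}\label{outside} Let $m\le n$, $L\ge K$ and $0\le\beta\le\min(b(L,m),n^{-3/5})$. Then
\[ \ee_m(e^{\beta S};\mu_1\le L,\ \mu\notin\bb)\le e^{-K}e^{\Lambda_m(\beta)},\qquad \ee_m(e^{\beta S};\mu_1\le L)\le2e^{\Lambda_m(\beta)}. \]
\end{lemma}

\begin{proof}
Call the second expectation $Z_m$. By Lemma \ref{laplace}, the first inequality implies the second. We use induction on $m$, the case $m\le K$ being trivial.

If $K<j\le L$ then $\beta\le b(j,m)$. So by Lemma \ref{row} the partitions with $\mu_1=j$ contribute at most
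\[ w_m(j)e^{\beta j^2/2}Z_{m-j}\le\big(e^2(m/j^2)^{1/4}\big)^jZ_{m-j}\le e^{-3j}Z_{m-j}. \]
Removing the first column lowers $S$ by at most $n$, and $\beta n=o(K)$. So the partitions with a first column of length $j>K$ contribute at most $w_m(j)e^{\beta n}Z_{m-j}\le e^{-3j}Z_{m-j}$. By induction and \eqref{lam}, $Z_{m-j}\le2e^{\Lambda_m(\beta)+o(j)}$. Now sum over $j>K$.
\end{proof}

Inside $\bb$ one can use Cram\'er's method. Define
\[ G_m(t)=(1-\Phi(x))\exp\Big(\frac{x^4}{6m}-\frac{x^6}{18m^2}\Big),\qquad x=t/\sigma_m . \]

\begin{lemma}\label{inside} Let $\eps n\le m\le n$, $0\le t\le t_*$ and $0\le\theta\le Cn^{-4/3}$. Then
\[ \ee_m(e^{-\theta S};S\ge t,\ \bb)\sim e^{-\theta t}G_m(t). \]
Moreover $G_m(t)=e^{\Lambda_m(\beta)-\beta t+O(\ell)}$, where $\beta=(1+o(1))t/\sigma_m^2$ solves $\Lambda_m'(\beta)=t$.
\end{lemma}

\begin{proof}
Such a $\beta$ exists by \eqref{lam}. Let $s^2=\Lambda_m''(\beta)\sim\sigma_m^2$. Let $\pp^\beta$ be the probability measure proportional to $e^{\beta S}\ii_\bb\pp_m$, and let $\phi$ be the characteristic function of $Z=(S-t)/s$ under it. For $|u|\le\delta n^{2/5}$, Lemma \ref{laplace} and \eqref{lam} give
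\[ \phi(u)=e^{-u^2/2}+O\big(n^{-1/2}|u|^3e^{-u^2/4}+n^{-2}\big). \]
For $|u|\le n^{-2}$ we use instead $\phi(u)=1+O(|u|\sqrt n)$, which holds since $S=O(n^{3/2})$ on $\bb$. By Esseen's smoothing inequality, $Z$ is within $O(n^{-2/5})$ of the standard normal law in Kolmogorov distance.

Put $v=(\beta+\theta)s$. The expectation in the lemma is asymptotic to $e^{\Lambda_m(\beta)-\beta t-\theta t}$ times
\[ \ee^\beta(e^{-vZ};Z\ge0)=e^{v^2/2}(1-\Phi(v))+O(n^{-2/5}). \]
The main term here has order $1/(1+v)$, and $v=O(n^{1/3}\ell)$, so the error is negligible. Since $v=(1+o(1))x+o(1)$, the main term is asymptotic to $e^{x^2/2}(1-\Phi(x))$.

Finally, $\Lambda_m(\beta)-\beta t$ is the minimum of $\Lambda_m(z)-zt$ for $|z|\le n^{-2/3}\ell^4$. Write $V(z)=F_m(z)-\sigma_m^2z^2/2$ and $z_0=t/\sigma_m^2$. By \eqref{lamF} and Taylor expansion at $z_0$, this minimum is
\[ -\frac{x^2}2+V(z_0)-\frac{V'(z_0)^2}{2\sigma_m^2}+o(1)=-\frac{x^2}2+\Big(\frac{x^4}{6m}+\frac{x^6}{6m^2}\Big)-\frac{2x^6}{9m^2}+o(1). \]
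Both assertions follow.
\end{proof}

We can now say which partitions produce a deviation. Call a partition $\lambda$ of $n$ \emph{regular} if one of the following holds:
\begin{itemize}
\item $\lambda\in\bb$ and $S(\lambda)\le t_*$;
\item $\lambda=(L,\mu)$ with $L\ge L_0$, $\mu\in\bb$ and $S(\mu)\le t_*$.
\end{itemize}
From now on we write $w=w_n$, $p(y)=\pp_n(S\ge y)$ and $t_L=y-B_L$. Note that $B_L-B_{L-1}=L$, and that $B_n=\binom n2$ is the largest value of $S$.

\begin{theorem}\label{structure} Uniformly for $0\le y\le\binom n2$,
\[ \pp_n(\lambda\text{ is regular}\mid S\ge y)\to1 . \]
\end{theorem}

\begin{proof}
We begin with lower bounds on $p(y)$. By symmetry and Lemma \ref{row}, $\pp_m(S\ge0,\bb)\ge\frac12-o(1)$ for all $m\le n$. Part 3 of Lemma \ref{row} then gives
\begin{equation}\label{low1}
p(y)\ge w(L)e^{-Cn/L}\qquad\text{if }L\ge L_0\text{ and }t_L\le0 .
\end{equation}
Choosing the least such $L$,
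\begin{equation}\label{low2}
p(y)\ge e^{-C\ell\sqrt y}\qquad\text{if }y\ge L_0^2 .
\end{equation}
Lemmas \ref{row} and \ref{inside} give
\begin{equation}\label{low3}
p(y)\ge w(L)G_{n-L}(t_L)e^{-C(n/L+\ell)}\qquad\text{if }L_0\le L\le n/2,\ 0\le t_L\le t_* .
\end{equation}

\emph{Step 1: short first rows.} Let $b=b(L_0,n)$, which has order $n^{-2/3}\ell^{3/4}$. If $y\le0.9\,\sigma_n^2b$, the solution of $\Lambda_n'(\beta)=y$ satisfies $\beta\le b$. Lemmas \ref{outside} and \ref{inside} then give
\[ \pp_n(S\ge y,\ \lambda_1<L_0,\ \lambda\notin\bb)\le e^{-K}e^{\Lambda_n(\beta)-\beta y}=o(p(y)). \]
If $y>0.9\,\sigma_n^2b$, then
\[ \pp_n(S\ge y,\ \lambda_1<L_0)\le2e^{\Lambda_n(b)-by}\le2e^{-by/3}. \]
This is $o(p(y))$ by \eqref{low2}, since $b\sqrt y\ge\delta\ell^{9/8}$. Applying the last bound with $\max(y,t_*)$ in place of $y$ disposes of the event $\{S>t_*,\lambda_1<L_0\}$.

\emph{Step 2: a comparison of long first rows.} Fix $L_0\le L<n$, and put $m=n-L$ and $b=b(L,m)$. Then $b$ has order $\ell/L$. It suffices to prove that the irregular partitions with $\lambda_1=L$ and $S\ge y$ have mass at most $n^{-2}p(y)$. By Lemmas \ref{row} and \ref{outside}, for $0\le\beta\le b$,
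\begin{equation}\label{up}
\pp_n(S\ge y,\ \lambda_1=L)\le2w(L)e^{\Lambda_m(\beta)-\beta t_L}.
\end{equation}
The bound improves by a factor $e^{-K}$ if we also require $\mu\notin\bb$.

For $L<L'\le n$ one has $w(L)/w(L')\le(eL'^2/m)^{L'-L}$. As $\log(L^2/m)\ge4$,
\[ \log(L'^2/m)\le\log(L^2/m)+\frac{2(L'-L)}L\le\frac{L'+L}{2L}\log(L^2/m). \]
Since $B_{L'}-B_L\ge(L'-L)(L'+L)/2$, it follows that for large $n$
\begin{equation}\label{compare}
w(L)\le w(L')\exp\big(0.7\,b\,(B_{L'}-B_L)\big).
\end{equation}
Suppose that $t_L>0$, and let $L'$ be least with $t_{L'}\le0$. Then $B_{L'}-B_L\le t_L+n$. Combining \eqref{up} for $\beta=b$ with \eqref{compare} and \eqref{low1} gives
\begin{equation}\label{crude}
\pp_n(S\ge y,\ \lambda_1=L)\le p(y)\exp\big(\Lambda_m(b)-0.3\,b\,t_L+O(n\ell/L)\big),
\end{equation}
again with an extra factor $e^{-K}$ if $\mu\notin\bb$.

\emph{Step 3: the event $S(\mu)>t_*$.} Apply \eqref{crude} with $\max(y,B_L+t_*)$ in place of $y$. (If this exceeds $\binom n2$, the event is empty.) Both $\Lambda_m(b)=O(n^2b^2)$ and $n\ell/L$ are $o(bt_*)$, and $bt_*\ge n^{1/3}$. This gives the required bound.

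\emph{Step 4: the event $\mu\notin\bb$.} If $t_L\le0$, use \eqref{up} with $\beta=0$ and \eqref{low1}, noting that $n/L=o(K)$. If $t_L>0$ and $L>n^{4/5}$, use \eqref{crude}, noting that $n^2b^2=o(K)$.

In the remaining case $L\le n^{4/5}$, write $t_L=u\sigma_m^2b$ with $u>0$, and put $E=\sigma_m^2b^2$. Then $E$ has order $(n\ell/L)^2\ge n^{2/5}$, and $\Lambda_m(b)\sim E/2$. There are three ranges of $u$.
\begin{itemize}
\item If $u\le0.9$, the solution of $\Lambda_m'(\beta)=t_L$ is at most $b$. By \eqref{up}, \eqref{low3} and Lemma \ref{inside}, the mass is at most $e^{-K+o(K)}p(y)$.
\item If $u\ge2$, the exponent in \eqref{crude} is at most $(-0.1+o(1))E$.
\item If $0.9<u<2$, choose $L'>L$ with $t_{L'}=(0.7+o(1))\sigma_m^2b$. This is possible since $n=o(\sigma_m^2b)$, and necessarily $L'=o(n)$. Use \eqref{up} with $\beta=b$, then \eqref{compare}, then \eqref{low3} at $L'$. The mass is at most $p(y)$ times
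\[ \exp\Big(\big(\tfrac12-u+0.7(u-0.7)+\tfrac12(0.7)^2+o(1)\big)E\Big)\le e^{-0.01E}. \]
\end{itemize}
In every case the mass is at most $n^{-2}p(y)$, as required.
\end{proof}

Put $W(L)=w(L)e^{-2(n-L)/L}$. The main result of this section is the following.

\begin{theorem}\label{tail} Uniformly for $0\le y\le(1-\eps)\binom n2$,
\[ \pp_n(S\ge y)\sim\ii(y\le t_*)\,G_n(y)+\sum_{\substack{L\ge L_0\\ 0\le t_L\le t_*}}W(L)\,e^{-2t_L/L^2}\,G_{n-L}(t_L). \]
\end{theorem}

\begin{proof}
By Theorem \ref{structure},
\[ p(y)\sim\ii(y\le t_*)\pp_n(S\ge y,\bb)+\sum_{L\ge L_0,\ t_L\le t_*}\pp_n(S\ge y,\ \lambda_1=L,\ \mu\in\bb). \]
If $t_L\ge0$ then $n-L\ge\delta n$. So Lemmas \ref{row} and \ref{inside} evaluate the first term, and the terms with $t_L\ge0$, as stated.

A term with $t_L<0$ is at most $2W(L)$, by Lemma \ref{row} and Lemma \ref{laplace} with $z=-2/L^2$. Also $W(L+1)/W(L)=O(n^{-1/3})$ for $L\ge L_0$. If $y\ge B_{L_0}$, the largest $L$ with $t_L\ge0$ has $t_L\le L+1$. Its term is at least $\delta W(L)$, so the later terms are negligible. If $y<B_{L_0}$, the whole sum is $O(W(L_0))=O(e^{-\delta n^{2/3}\ell^{5/4}})$. This is negligible, since $G_n(y)\ge e^{-Cn^{2/3}\ell}$.
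\end{proof}

Comparing the two parts of the formula locates the transition.

\begin{cor}\label{trans} Let $0\le x\le\sigma_n$.
\begin{enumerate}
\item If $x\le(1-\eps)x_c$, then \eqref{cramer} holds and $\pp_n(\bb\mid T_n\ge x)\to1$.
\item If $x\ge(1+\eps)x_c$, then $\pp_n(\lambda_1\ge L_0,\ \mu\in\bb\mid T_n\ge x)\to1$.
\item If $x/x_c\to\infty$, then \eqref{far} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Let $y=x\sigma_n$. If $y>t_*$, part 2 follows from Theorem \ref{structure}. If $y\le t_*$, every $L$ in Theorem \ref{tail} has $\log(L^2/n)\sim\ell/3$. The logarithm of the ratio of its term to $G_n(y)$ is
\begin{multline*}
-(1+o(1))\frac{L\ell}3+\frac{y^2-(y-L^2/2)^2}{n^2}+O(n^{1/3}\ell^C)\\
=L\Big(\frac{yL-L^3/4}{n^2}-(1+o(1))\frac\ell3\Big).
\end{multline*}
The maximum of $yL-L^3/4$ is $4(y/3)^{3/2}$, attained at $L^2=4y/3$. It equals $n^2\ell/3$ when $y=(3/16)^{1/3}n^{4/3}\ell^{2/3}$, that is, when $x\sim x_c$. This proves parts 1 and 2.

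Part 3 says that $-\log p(y)\sim\sqrt{2y}\log(y/n)$. The lower bound on $p(y)$ is \eqref{low1}. For the upper bound we may assume, by monotonicity and since $\eps$ is arbitrary, that $y\le(1-\eps)\binom n2$. Fix a small $\eta>0$. In Theorem \ref{tail}, a term with $L\ge(1-\eta)\sqrt{2y}$ is at most $w(L)$, which is estimated in Lemma \ref{row}. Every other term is at most $e^{-\delta\eta^2y^2/n^2}$, and $\ell\sqrt y=o(y^2/n^2)$.
\end{proof}

\section{Return probability of random transpositions}\label{walk}

The walk cannot return at an odd time, so $r$ is even in this section. Write $S_+=\max(S,0)$. By symmetry $M_{n,r}=2\ee_n(S_+^r)$. Define
\[ \Gamma_0=\ii(r\le n^{2/3}\ell^3)\,(r-1)!!\,\sigma_n^r\exp\Big(\frac{r^2}{6n}+\frac{r^3}{18n^2}\Big). \]
For $L_0\le L\le n$ let $m=n-L$, let $\beta$ be the positive root of $\beta(B_L+F_m'(\beta))=r$, and define
\[ \Gamma_L=\frac{W(L)}{\sqrt{1+\sigma_m^2\beta^2/r}}\Big(\frac r{e\beta}\Big)^r\exp\Big(\beta B_L+F_m(\beta)-\frac{2\sigma_m^2\beta}{L^2}\Big). \]
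Note that $\beta$ minimizes $(r/(e\beta))^re^{\beta B_L+F_m(\beta)}$.

\begin{theorem}\label{moment} Uniformly for even $r$ with $2\le r\le n\ell^2$,
\[ M_{n,r}\sim\Gamma_0+2\sum_{\max(L_0,\,r/\ell^3)\le L\le n}\Gamma_L . \]
If also $r\ge n^{9/10}$, this simplifies to
\[ M_{n,r}\sim2\sum_{r/\ell^3\le L\le n}\frac{n!}{(n-L)!\,L!^2}\,B_L^r\,\exp\Big(\binom{n-L}2\frac{r^2}{2B_L^2}-\frac{2(n-L)}L\Big). \]
For even $r>n\ell^2$ one has $M_{n,r}\sim\frac2{n!}\binom n2^r$.
\end{theorem}

\begin{proof}
The last assertion is classical. It follows from $S(\lambda)\le n(\lambda_1-1)/2$ and $w(n-m)\le n^{2m}/n!$, since $\sum_{m\ge1}n^{2m}e^{-rm/n}\to0$. If $r$ is fixed, then $M_{n,r}\sim(r-1)!!\,\sigma_n^r$ by the degree bound on cumulants, and the sum over $L$ tends to $0$. So we may assume that $r\to\infty$ and $r\le n\ell^2$.

Since $S_+^r=\int_0^\infty ry^{r-1}\ii(S\ge y)\,dy$, Theorem \ref{structure} shows that irregular partitions contribute $o(M_{n,r})$.

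Suppose that $r>n^{2/3}\ell^3$, and let $y=4\ell(r/\ell^3)^2$. A regular partition which lies in $\bb$, or has $\lambda_1<r/\ell^3$, satisfies $S\le y/2$. On the other hand, \eqref{low2} gives $M_{n,r}\ge y^rp(y)\ge y^re^{-o(r)}$. So these partitions are negligible too.

It therefore suffices to prove the following two estimates:
\begin{gather*}
\ee_n(S_+^r;\lambda_1=L,\ \mu\in\bb)\sim\Gamma_L\quad\text{for }L\ge\max(L_0,r/\ell^3),\\
\ee_n(S_+^r;\bb)\sim\Gamma_0/2\quad\text{for }r\le n^{2/3}\ell^3 .
\end{gather*}

Consider the first. Here $\beta\le r/B_L=O(n^{-2/3}\ell^3)$. Put $\theta=2/L^2$, and let $h(v)=(ve^{1-v})^r$ for $v\ge0$ and $h(v)=0$ for $v<0$. Then $0\le h\le1$, and $u_+^r=(r/(e\beta))^re^{\beta u}h(\beta u/r)$ for all real $u$. Let $Z=(S-F_m'(\beta))/n$, so that $\beta(B_L+S)/r=1+\beta nZ/r$. By Lemmas \ref{row} and \ref{laplace} and by \eqref{lamF}, the expectation is asymptotic to
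\[ W(L)\Big(\frac r{e\beta}\Big)^re^{\beta B_L+F_m(\beta-\theta)}\;\ee^{\beta-\theta}\,h(1+\beta nZ/r). \]
Here $\pp^{\beta-\theta}$ is the measure proportional to $e^{(\beta-\theta)S}\ii_\bb\pp_m$. Also $F_m(\beta-\theta)=F_m(\beta)-\theta\sigma_m^2\beta+o(1)$.

For fixed real $s$, Lemma \ref{laplace} and \eqref{lamF} give
\[ \ee^{\beta-\theta}e^{sZ}=\exp\big(\sigma_m^2s^2/(2n^2)+o(1)\big). \]
So along any subsequence on which $\sigma_m^2/n^2$ converges, $Z$ tends to a centered normal law with that limit as its variance. Next, $\beta^2n^2/r$ is bounded. This follows from $\sigma_m^2\beta^2\le r$ if $m\ge n/2$, and from $\beta\le r/B_L$ otherwise. As $r\to\infty$, it follows that
\[ h(1+\beta nZ/r)=e^{-\beta^2n^2Z^2/(2r)}+o(1) \]
uniformly for bounded $Z$. Since $h$ is bounded, its expectation is asymptotic to $(1+\sigma_m^2\beta^2/r)^{-1/2}$. This proves the first estimate.

For the second estimate, use the same argument with $m=n$, with $0$ in place of $B_L$ and $\theta$, and with $1$ in place of $W(L)$. Now $\beta\sim z_0=\sqrt r/\sigma_n$, and the result is $2^{-1/2}\min_{z>0}(r/(ez))^re^{F_n(z)}$. Let $V$ be as in the proof of Lemma \ref{inside}. Taylor expansion at $z_0$ shows that the minimum is asymptotic to
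\[ \sigma_n^r\Big(\frac re\Big)^{r/2}\exp\Big(V(z_0)-\frac{V'(z_0)^2}{4\sigma_n^2}\Big)\sim\sigma_n^r\Big(\frac re\Big)^{r/2}\exp\Big(\frac{r^2}{6n}+\frac{r^3}{18n^2}\Big). \]
It remains to note that $(r-1)!!\sim\sqrt2\,(r/e)^{r/2}$.

Finally let $r\ge n^{9/10}$ and $L\ge r/\ell^3$, so that $\beta=O(\ell^6/r)$. Then $n^3\beta^4$, $n^4\beta^4/r$, $n^2\beta^2/r$ and $n^2\beta/L^2$ all tend to $0$. Expanding at $r/B_L$ gives $\Gamma_L\sim W(L)B_L^r\exp(\sigma_m^2r^2/(2B_L^2))$.
\end{proof}

Let $\pp_{n,r}^+$ be the probability measure proportional to $\pp_n(\lambda)S_+(\lambda)^r$. The next result answers the question of \cite{CLW}. For $r$ proportional to $n$, part 3 is due to them.

\begin{cor}\label{ph}
\begin{enumerate}
\item If $r\le(1-\eps)r_c$, the return probability is asymptotic to \eqref{ret}, and $\pp^+_{n,r}(\bb)\to1$.
\item If $r\ge(1+\eps)r_c$, then $\pp^+_{n,r}(\lambda_1\ge L_0,\ \mu\in\bb)\to1$.
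\item If $r\ge n^{2/3}\ell^2$ and $r=o(n\ell)$, then $\lambda_1\log(r^2/n)/(2r)\to1$ in probability under $\pp^+_{n,r}$.
\end{enumerate}
\end{cor}

\begin{proof}
By the proof of Theorem \ref{moment}, parts 1 and 2 reduce to comparing $\Gamma_0$ with $\sum\Gamma_L$ for $r\le n^{2/3}\ell^3$. In the minimization which defines $\beta$, replace $F_m(\beta)$ by $n^2\beta^2/4$ and $B_L$ by $L^2/2$. This changes the logarithm of the minimum by $o(L)$, and the new minimum can be computed exactly.

Write $L=\xi(2rn^2)^{1/4}$, and define $v\in(0,1)$ by $\xi^2=v^{-1/2}-v^{1/2}$. The new minimizer is $\sqrt{2rv}/n$, and one finds
\[ \log\frac{\Gamma_L}{\Gamma_0}=\frac r2(1-v-\log v)-(1+o(1))L\log\frac{L^2}n . \]
The first term on the right equals
\[ L\Big(\frac{r^3}{2n^2}\Big)^{1/4}g(v),\qquad g(v)=\frac{v^{1/4}(1-v-\log v)}{2\sqrt{1-v}}. \]
The function $g$ tends to $0$ at both ends of $(0,1)$. Its derivative vanishes only where $-\log v=3(1-v)$. So its maximum is $g(\rho)=2\rho^{1/4}\sqrt{1-\rho}$, and $(r^3/(2n^2))^{1/4}g(\rho)=\ell/3$ exactly when $r=r_c$.

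If $r\le(1-\eps)r_c$, then $\Gamma_L/\Gamma_0\le e^{-\delta L\ell}$ for all $L\ge L_0$, since $\log(L^2/n)\ge\ell/3$. If $r\ge(1+\eps)r_c$, take $L$ so that $v\to\rho$. Then $L\ge L_0$ and $\log(L^2/n)\sim\ell/3$, so $\Gamma_L/\Gamma_0\to\infty$.

For part 3 put $L_*=2r/\log(r^2/n)$, which is $o(n)$. For fixed $\zeta>0$, Corollary \ref{trans} gives $p(\zeta^2L_*^2/2)=e^{-2r(\zeta+o(1))}$. It also gives the bound $e^{-r\zeta}$ uniformly for $\zeta\ge1$. As $\log\zeta-\zeta$ has its unique maximum at $1$, Laplace's method shows that $2S/L_*^2\to1$ in probability, and that $M_{n,r}=(L_*^2/2)^re^{-2r+o(r)}$.

Regular partitions have $S\le\lambda_1^2/2+t_*$, and $t_*=o(L_*^2)$. Hence $\lambda_1\ge(1-o(1))L_*$ with probability tending to $1$. Conversely, for fixed $\eta>0$ Lemma \ref{row} gives $\pp_n(\lambda_1\ge(1+\eta)L_*)\le e^{-2r(1+\eta+o(1))}$. So this event has negligible weight on the set where $S\le(1+\eta)L_*^2/2$.
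\end{proof}

\section{Large deviations for Jack measure}\label{jack}

Fix $\alpha>0$; in this section all constants, including $A$, may depend on it. Jack$_\alpha$ measure is defined by
\[ \pp_n^{(\alpha)}(\lambda)=\frac{\alpha^nn!}{\prod_{\square\in\lambda}(\alpha\,\mathrm{arm}(\square)+\mathrm{leg}(\square)+1)(\alpha\,\mathrm{arm}(\square)+\mathrm{leg}(\square)+\alpha)} . \]
Put $a=\sqrt\alpha$ and $\gamma=a-1/a$. The box in row $i$ and column $j$ is now given the content $c(\square)=a(j-1)-(i-1)/a$. Let $S$ be the sum of these contents.

Then $T_{n,\alpha}=S/\sigma_n$ is the statistic studied in \cite{F2} and \cite{CRT}. For $\alpha=2$ it describes the spectrum of the Diaconis--Holmes walk on perfect matchings \cite{DH}. Transposition exchanges $\alpha$ with $1/\alpha$ and $S$ with $-S$, so it is enough to study the upper tail.

Kerov \cite{K3} constructed a growth process for which $\lambda(j)$ has law $\pp_j^{(\alpha)}$. His formula for its transition probabilities gives the analog of Lemma \ref{kerov}; see also \cite{La}.

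\begin{lemma}\label{kerov2} {\rm (\cite{K3})} As power series in $z^{-1}$,
\[ \sum_{i\ge0}\ee(X^i|\lambda)z^{-i}=\prod_{\square\in\lambda}\Big(1-\frac1{(z-c(\square))(z-c(\square)-\gamma)}\Big)^{-1}. \]
\end{lemma}

So $\ee(X^i|\lambda)$ again has weight at most $i$, and its part of weight $i$ does not involve $\gamma$. The first three moments are $0$, $p_0$ and $2p_1+\gamma p_0$. Lemma \ref{cumul} therefore holds as stated. Its proof shows that the part of $Q_q$ of weight $q+2$ does not depend on $\alpha$. Thus
\[ \kappa_3(m)=\gamma\sigma_m^2,\qquad\kappa_4(m)=m^3+O(m^2),\qquad\kappa_6(m)=15m^4+O(m^3), \]
while $\kappa_5(m)=O(m^3)$ and $\kappa_7(m)=O(m^4)$. Hence \eqref{lam} holds, and so does \eqref{lamF} once $\gamma\sigma_m^2z^3/6$ is added to $F_m(z)$.

Lemma \ref{row2} is the analog of Lemma \ref{row}. We now put
\[ w_n(L)=\frac{n!}{(n-L)!\,L!\prod_{k=0}^{L-1}(1+\alpha k)},\qquad B_L=a\binom L2-\frac{n-L}a . \]

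\begin{lemma}\label{row2} Let $\lambda=(L,\mu)$ be a partition of $n$, and let $m=n-L$.
\begin{enumerate}
\item $S(\lambda)=B_L+S(\mu)$ and $\pp_n^{(\alpha)}(\lambda)=w_n(L)\pp_m^{(\alpha)}(\mu)\Pi_L(\mu)$, where
\[ \Pi_L(\mu)=\prod_{\square\in\mu}\Big(1-\frac1{\alpha L-\alpha+2-ac(\square)}\Big)\Big(1-\frac1{\alpha L+1-ac(\square)}\Big)\le1 . \]
\item $(\delta n/L^2)^L\le w_n(L)\le(Cn/L^2)^L$, and $w_n(L)/w_n(L')\le(CL'^2/m)^{L'-L}$ for $L<L'\le n$.
\item If $L\ge L_0$ and $\mu\in\bb$, then $\Pi_L(\mu)\ge e^{-Cn/L}$ and
\[ \Pi_L(\mu)\sim\exp\Big(-\frac{2m}{\alpha L}-\frac{2S(\mu)}{a^3L^2}\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$th box of the first row has arm $L-j$ and leg $\mu_j'$. For the box of $\mu$ in row $i$ and column $j$, the two factors of $\Pi_L$ are
\[ \frac{\alpha(L-j)+i}{\alpha(L-j)+i+1}\qquad\text{and}\qquad\frac{\alpha(L-j)+\alpha+i-1}{\alpha(L-j)+\alpha+i}. \]
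Both telescope over $1\le i\le\mu'_j$, which gives part 1. Part 2 holds because $(1+\alpha k)/(1+k)$ lies between $1$ and $\alpha$. Part 3 follows by expanding the logarithm of each factor, as before.
\end{proof}

Define
\[ G_m^{(\alpha)}(t)=(1-\Phi(x))\exp\Big(\frac{\gamma x^3}{6\sigma_m}+\frac{x^4}{6m}-\frac{x^6}{18m^2}\Big),\qquad x=t/\sigma_m , \]
and again write $t_L=y-B_L$.

\begin{theorem}\label{tail2} Theorem \ref{structure} holds for Jack$_\alpha$ measure, uniformly for $0\le y\le a\binom n2$. Uniformly for $0\le y\le(1-\eps)a\binom n2$,
\[ \pp_n^{(\alpha)}(S\ge y)\sim\ii(y\le t_*)G_n^{(\alpha)}(y)+\sum_{\substack{L\ge L_0\\0\le t_L\le t_*}}w_n(L)\,e^{-\frac{2(n-L)}{\alpha L}-\frac{2t_L}{a^3L^2}}\,G^{(\alpha)}_{n-L}(t_L). \]
The first term dominates if $y/\sigma_n\le(1-\eps)\alpha^{-1/6}x_c$, and it is negligible if $y/\sigma_n\ge(1+\eps)\alpha^{-1/6}x_c$. If $x/x_c\to\infty$ and $x\le a\sigma_n$, then
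\[ -\log\pp_n^{(\alpha)}(T_{n,\alpha}\ge x)\sim(2/\alpha)^{1/4}\sqrt{nx}\,\log x . \]
\end{theorem}

\begin{proof}
We go through Section \ref{plancherel}, using Lemmas \ref{kerov2} and \ref{row2}. First columns are removed by applying Lemma \ref{row2} with $1/\alpha$ in place of $\alpha$.

The proof of Lemma \ref{laplace} uses only Lemma \ref{cumul} and the bound $w_n(L)\le(Cn/L^2)^L$. So it applies once $A$ is large enough.

Define $b(L,m)=3\log(L^2/m)/(2aL)$. A first row of length $j$ now adds at most $aj^2/2$ to $S$, and a first column adds at most $an$. So the proof of Lemma \ref{outside} applies. Since $B_{L'}-B_L\sim a(L'-L)(L'+L)/2$ for $L_0\le L<L'$, inequality \eqref{compare} also holds.

In Lemma \ref{inside}, the cubic term of $F_m$ adds $\gamma x^3/(6\sigma_m)$ to $V(z_0)$. It changes $V'(z_0)^2/\sigma_m^2$ by $O(n^2z_0^4+n^3z_0^5)=o(1)$. So that lemma holds with $G^{(\alpha)}_m$.

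Symmetry was used in the proof of Theorem \ref{structure} only to bound $\pp_m(S\ge0)$ from below. For $m\ge2$ we use instead that $S$ is centered. H\"older's inequality then gives
\[ \pp_m^{(\alpha)}(S\ge0)\ge\frac{(\ee S^2)^2}{4\,\ee S^4}\ge\delta . \]
The proofs of Theorems \ref{structure} and \ref{tail} now go through, with $B_L-B_{L-1}=aL+O(1)$ and with $\theta=2/(a^3L^2)$.

In the proof of Corollary \ref{trans}, $L^2/2$ becomes $aL^2/2$. The function to be maximized is then $ayL-a^2L^3/4$, whose maximum is $4\sqrt a\,(y/3)^{3/2}$. This multiplies the threshold by $a^{-1/3}=\alpha^{-1/6}$. In part 3 of that corollary, the row length $\sqrt{2y}$ becomes $\sqrt{2y/a}$.
\end{proof}

\end{document}
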